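# All equivalences between Jacobi pseudo-Wronskians, and a four-diagram Askey–Wilson extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when two Darboux chains of Jacobi seed functions are equivalent, for all complex parameters, including all integer ones. Apart from unavoidable exceptions (degree at most two, or a monomial), this also determines when two Jacobi pseudo-Wronskians coincide. We prove the same classification of chains for the Askey–Wilson operator, which has eight families of seeds and four Maya diagrams. The resulting determinant identities have explicit constants.

## 1. Known results and what is new

Gómez-Ullate, Grandati and Milson [GGM] attach a Laguerre or Jacobi pseudo-Wronskian to a pair of Maya diagrams. They prove that moving the origin of either diagram changes it only by a parameter shift, an elementary prefactor and an unspecified constant. The strongest related results I know are these.

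- **Shift relations.** They were also obtained by Takemura [Ta], Bonneux–Kuijlaars [BK] and Bonneux [Bo]. The last two papers make the normalization explicit, under non-degeneracy conditions.
- **Laguerre converse.** Masoero and Ruzza [MR, Theorem 5.12] determined when two Laguerre Wronskians coincide, so we do not treat that case.
- **Jacobi operators.** García-Ferrero, Gómez-Ullate and Milson [GFGM] classify real exceptional Jacobi operators by spectral diagrams. An operator-level converse for generic real parameters is implicit there. They explicitly postpone the question of which constructions represent the same operator.
- **Difference operators.** Odake–Sasaki [OS] and Odake [Od] prove Askey–Wilson shift relations for one Maya diagram. Odake [Od, §5] conjectures that generically there are no further equivalences. Curbera and Durán [CD] prove an invariance of Hahn determinants indexed by three sets.

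The new results are:

1. A necessary and sufficient condition for equivalence of two Jacobi chains, and a generating set for all equivalences, at **all complex parameters** (Theorem A).
2. The corresponding converse for the Jacobi **polynomials themselves** (Theorem B).
3. The same classification for Askey–Wilson chains with **all eight seed families**, and exact identities with **four independent Maya diagrams** (Theorems A and C).

In the Askey–Wilson case the converse concerns the transformed operators. I do not claim it for the polynomials alone.

The proof uses a complete invariant which, in the differential case, is Gasymov's spectral data [Ga] up to normalization. We compute it in closed form and then determine its fibres.

## 2. Definitions and statements

We treat two cases together. In case (AW), $q=e^\hbar$ is not a root of unity, $q^u=e^{\hbar u}$, and $Tf(x)=f(x+1)$.

| | (J) | (AW) |
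|---|---|---|
| $d$ | $2$ | $4$ |
| $[u]$ | $u$ | $q^{u/2}-q^{-u/2}$ |
| $\omega$ | $0$ | $2\pi i/\hbar\notin\mathbb Q$ |
| $w$ | $e^{-x}$ | $q^{-x}$ |
| $E(k)$ | $k^2$ | $q^k+q^{-k}$ |
| $e_1,\dots,e_d$ | $(++),\ (-+)$ | $(++++),\ (++--),\ (+-+-),\ (+--+)$ |

Put $z=(w+w^{-1})/2$ and $\Lambda=\mathbb Z+\omega\mathbb Z$. Note that $[u]=0$ iff $u\in\omega\mathbb Z$, and that $E(k)-E(k')=[k-k'][k+k']$.

### Darboux transformations

An *operator* means $L=\partial_x^2-V$ in case (J) and $L=T+b+aT^{-1}$ in case (AW), where $V,\ b,\ a-1\in w\mathbb C[[w]]$. Suppose that $Lf=E(\kappa)f$ with $f\in w^{-\kappa}(1+w\mathbb C[[w]])$. The Darboux transform $\tilde L$ is defined as follows.

- (J): $\tilde V=V-2(\log f)''$. Put $P=\partial_x-f'/f$.
- (AW): Let $h=Tf/f$ and $\bar h(x)=a(x)/h(x-1)$, so that $L-E(\kappa)=(1-\bar hT^{-1})(T-h)$. Put
$$\tilde L=E(\kappa)+T^{-1/2}(T-h)(1-\bar hT^{-1})T^{1/2},\qquad P=q^{-\kappa/2}T^{-1/2}(T-h).$$

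In both cases $\tilde L$ is again an operator, and
$$\tilde LP=PL,\qquad Pw^{-k}=w^{-k}\big([k-\kappa]+O(w)\big),\tag{1}$$
with coefficients entire in $k$.

### Classical operators and chains

Let $\alpha\in\mathbb C^d$. The numbers $A_i=\frac12e_i\cdot\alpha$ are independent coordinates. In case (J), define $L_\alpha$ and $g_\alpha$ by
$$V_\alpha=\frac{\alpha_1^2-\frac14}{2z-2}-\frac{\alpha_2^2-\frac14}{2z+2},\qquad g_\alpha=(2z-2)^{\frac{\alpha_1}2+\frac14}(2z+2)^{\frac{\alpha_2}2+\frac14}.$$
After $x\mapsto2ix$ this is the Darboux–Pöschl–Teller operator of [GGM], up to a factor and an additive constant.

In case (AW), put
$$G_\alpha(y)=\prod_{j=1}^4[y+\alpha_j],\qquad \rho(x)=\frac{G_\alpha(x+\frac12)}{[2x][2x+1]},$$
$$a_\alpha(x)=\rho(x-1)\rho(-x),\qquad b_\alpha(x)=E(A_1+\tfrac12)-\rho(x)-\rho(-x).$$
Let $g_\alpha=w^{-A_1-1/2}(1+O(w))$ be the formal solution of $Tg_\alpha=\rho g_\alpha$.

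Let $p_n(x;\alpha)=w^{-n}+\cdots$ be the normalized Jacobi polynomial $P_n^{(\alpha_1,\alpha_2)}(z)$, or the normalized Askey–Wilson polynomial in $z$ with parameters $q^{1/2+\alpha_j}$. A *type* is one of the $2d$ vectors $\epsilon=\pm e_i$, and $\epsilon\alpha$ is the componentwise product. The *seed* $(\epsilon,n)$ is
$$f=g_{\epsilon\alpha}\,p_n(x;\epsilon\alpha)=w^{-k}(1+O(w)),\qquad k=n+\tfrac12+\tfrac12\epsilon\cdot\alpha .$$
It satisfies $L_\alpha f=E(k)f$, by the classical equations [KLS, §§9.8, 14.1] and Lemma 1 below. The normalization requires the classical polynomial to have exact degree $n$, that is, $[2k-m]\ne0$ for $1\le m\le n$.

A *regular chain* $S$ consists of $\alpha$ and seeds $f_1,\dots,f_r$ of exact degree, with data $(\epsilon_t,n_t,k_t)$, such that
$$\Delta_S=\prod_{t<t'}[k_{t'}-k_t]\neq0 .$$
By (1), the seeds can be used in succession. This produces an operator $L_S$.

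### Diagrams and moves

A *diagram* is a subset $X$ of a coset of $\mathbb Z$ in $\mathbb C$ that contains all points far to the left and none far to the right. Its *conjugate* is $X^*=\{-u:u\in(X+\mathbb Z)\setminus X\}$. Write $\chi_X$ for the indicator function of $X$, and $\bar\chi_X$ for that of $X+\omega\mathbb Z$.

Let $X^0(A)=\{A-\frac12,A-\frac32,\dots\}$. A chain has diagrams $\mathbf X(S)=(X_1,\dots,X_d)$, where
$$X_i=\big(X^0(A_i)\cup\{k_t:\epsilon_t=e_i\}\big)\setminus\{-k_t:\epsilon_t=-e_i\}.$$
So the $i$th Maya diagram is placed with its origin at $A_i$, and the origin is then forgotten. *The shift relations of [GGM] are exactly the case $\mathbf X(S)=\mathbf X(S')$.*

Let $\mathcal R$ be the set of points $\xi=\frac m2+\eta$ with $m\in\mathbb Z_{\ge1}$ and $\eta\in\{0,\omega/2\}$. Whenever $\xi$ appears, $m$ and $\eta$ have this meaning. Call $X$ *admissible* if $\bar\chi_X(\xi)\le\bar\chi_X(-\xi)$ for all $\xi\in\mathcal R$. Define the finite products
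$$F_\xi(X)=\prod_{v\in\mathbb C}[v+\eta]^{\chi_X(v-m/2)-\chi_X(v+m/2)},\qquad F_\xi(\mathbf X)=\prod_{i=1}^dF_\xi(X_i),\tag{2}$$
omitting factors with exponent zero. At most one bracket in $F_\xi(X)$ vanishes, and its exponent is $\bar\chi_X(-\xi)-\bar\chi_X(\xi)$. So admissibility means that every $F_\xi(X)$ is finite.

The *moves* on $d$-tuples of admissible diagrams are the following, where $\uplus$ is multiset union.

- **Reshuffle.** Replace two diagrams $X_i,X_j$ by admissible diagrams $X_i',X_j'$ with
$$X_i\uplus X_j=X_i'\uplus X_j'\qquad\text{or}\qquad X_i\uplus X_j^*=X_i'\uplus (X_j')^*.$$
- **Period move**, in case (AW) only. Translate two diagrams by $\pm\omega$ each.

Reshuffles generate, in particular, all permutations and all conjugations of an even number of diagrams. These correspond to signed permutations of the $\alpha_j$. Period moves do not change the parameters $q^{1/2+\alpha_j}$.

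### Results

**Theorem A.** *In both cases the diagrams of a regular chain are admissible. For regular chains $S,S'$ with arbitrary complex parameters, the following are equivalent.*

*(a) $L_S=L_{S'}$.*

*(b) $F_\xi(\mathbf X(S))=F_\xi(\mathbf X(S'))$ for all $\xi\in\mathcal R$.*

*(c) $\mathbf X(S)$ and $\mathbf X(S')$ are connected by finitely many moves.*

Two diagrams on different cosets can be recovered from their union. This gives the following consequence.

**Corollary.** *Suppose $S$ has $A_i\pm A_j\notin\Lambda$ for $i\ne j$; in case (J) this means $\alpha_1,\alpha_2\notin\mathbb Z$. Then $L_S=L_{S'}$ iff the diagrams agree up to a permutation, an even number of conjugations, and period moves.*

Up to these symmetries, this confirms Odake's conjecture at the level of the Jacobi and Askey–Wilson operators. At integer parameters the shifts are far from sufficient. For example, in case (J) with $\alpha_1\in\mathbb Z$ and $\alpha_2\notin\mathbb Z$, the class of $(X_1,X_2)$ contains exactly $2^{1+|X_1\triangle X_2|}$ pairs.

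In case (J), define
$$\Theta_S=(2z-2)^{\alpha_1^2/4}(2z+2)^{\alpha_2^2/4}\,\frac{\operatorname{Wr}_x(f_1,\dots,f_r)}{\Delta_S}=(2z-2)^{\mu_1}(2z+2)^{\mu_2}\,\tau_S(z),$$
where $\tau_S$ is a polynomial with $\tau_S(\pm1)\neq0$. It is the pseudo-Wronskian of [GGM] with its zeros at $\pm1$ removed, and it is monic in $2z$.

**Theorem B (Jacobi).**

1. *At any complex parameters, every nonzero Wronskian of unnormalized seeds $g_{\epsilon\alpha}P_n^{(\epsilon\alpha)}$ is a constant multiple of the Wronskian of a regular chain. To obtain it, replace each $n$ by the actual degree and delete pairs of seeds with equal $k$.*
2. *Conditions (a)–(c) hold iff $\Theta_S=\Theta_{S'}$.*
3. *If $\deg\tau_S\ge3$ and $\tau_S$ is not a monomial, they hold iff $\tau_S=\tau_{S'}$.*

In case (AW), put $x_l=x+l-\frac{r+1}2$ and $y_s=x+s-\frac r2$. Let $r_j^\pm$ be the number of seeds whose type has $j$th entry $\pm1$, and let $u_+=\max(u,0)$. Define
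$$M_{tl}=p_{n_t}(x_l;\epsilon_t\alpha)\prod_{s=1}^{l-1}G_{\epsilon_t\alpha}(y_s),\qquad Z=\prod_{j,\pm}\prod_{s=1}^{r-1}[y_s\pm\alpha_j]^{(r_j^\pm-s)_+},$$
$$\tau_S(x)=\frac{\det(M_{tl})_{t,l=1}^r}{\Delta_S\;Z\;\prod_{l<l'}[x_l+x_{l'}]}.\tag{3}$$
Put $\hat\alpha=\alpha+\frac12\sum_t\epsilon_t$, and write $\delta F=F(x+1)F(x-1)/F(x)^2$.

**Theorem C (Askey–Wilson).** *The function $\tau_S$ is a polynomial in $z$, monic in $2z$, of degree*
$$N=\sum_t n_t-\tfrac14\sum_{t<t'}\epsilon_t\cdot\epsilon_{t'}.$$
*If (a)–(c) hold, then $R=\tau_S/\tau_{S'}$ is the unique quotient of monic polynomials in $2z$ with*
$$\delta R=\prod_{j,\pm}\frac{[x\pm\hat\alpha'_j]}{[x\pm\hat\alpha_j]} .$$
*In particular, $\tau_S=\tau_{S'}$ whenever $\mathbf X(S)=\mathbf X(S')$.*

## 3. Symmetry and shape invariance

The following lemma is known; for the $D_4$ symmetry in case (AW), see Ruijsenaars [Ru]. We include a proof in our normalization.

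**Lemma 1.** *For every type $\epsilon$ we have $L_{\epsilon\alpha}=L_\alpha$. The Darboux transform of $L_\alpha$ by $g_{\epsilon\alpha}$ is $L_{\alpha+2\epsilon/d}$. For $\epsilon=e_i$, this raises $A_i$ by one and fixes the other $A_j$.*

*Proof.* Case (J) follows from $(\log(z\pm1))''=\pm1/(z\pm1)$.

In case (AW), $G_\alpha$ is $\omega$-periodic. Moreover,
$$G_{\epsilon\alpha}(y)G_{\epsilon\alpha}(-y)=H(y):=\prod_{j,\pm}[y\pm\alpha_j],\qquad G_{\epsilon\alpha}(y)=G_\alpha(y)\ \text{ if }[2y]=0.\tag{4}$$
The second identity holds because $\epsilon$ has an even number of minus signs. Hence
$$a_\alpha(x+\tfrac12)=\frac{H(x)}{[2x-1][2x]^2[2x+1]}\tag{5}$$
is invariant under $\alpha\mapsto\epsilon\alpha$.

The function $b_\alpha$ is rational in $w$, even in $x$, and zero at $w=0$. It has at most simple poles, at $[2x]=0$ and $[2x\pm1]=0$. Evenness excludes the first kind. So $b_\alpha$ is determined by its residues at $[2x+1]=0$, and these are invariant by (4).

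It remains to transform by $g_\alpha$. Here $h(x)=\rho(x)$ and $\bar h(x)=\rho(-x)$. With $\alpha'=\alpha+e_1/2$ we get
$$\tilde a(x+\tfrac12)=\rho(x)\rho(-x)=a_{\alpha'}(x+\tfrac12),\qquad \tilde b=E(A_1+\tfrac12)-\rho(x-\tfrac12)-\rho(-x-\tfrac12).$$
The function $\tilde b$ has the properties just listed for $b_\alpha$. At $[2x+1]=0$ it has the same residues as $b_{\alpha'}$, because there $G_\alpha(-x)=G_{\alpha'}(-x-\frac12)=G_{\alpha'}(x+\frac12)$. ∎

## 4. A complete invariant: (a) ⇔ (b)

For any operator, write $Lw^{-k}=w^{-k}\big(E(k)+\sum_{j\ge1}\ell_j(k)w^j\big)$. In terms of Taylor coefficients in $w$, we have $\ell_j=-V_j$ in case (J) and $\ell_j(k)=b_j+a_jq^{-k}$ in case (AW).

The series $\Phi=w^{-k}\sum_{m\ge0}c_m(k)w^m$ with $c_0=1$ solves $L\Phi=E(k)\Phi$ iff
$$[m][2k-m]\,c_m(k)=\sum_{j=1}^m\ell_j(k-m+j)\,c_{m-j}(k)\qquad(m\geq 1).\tag{6}$$
At $k=\xi=\frac m2+\eta$ the functions $c_0,\dots,c_{m-1}$ are regular. Let $s_\xi(L)$ be the value of the right side of (6) there.

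**Lemma 2.** *The numbers $s_\xi(L)$, $\xi\in\mathcal R$, determine $L$. If $\tilde L$ is a Darboux transform with $[\xi-\kappa]\ne0$, then*
$$s_\xi(\tilde L)=\phi_\xi(\kappa)\,s_\xi(L),\qquad \phi_\xi(u):=\frac{[u+\eta+m/2]}{[u+\eta-m/2]}.$$

*Proof.* The number $s_\xi$ is $\ell_m(\xi)$ plus a polynomial in Taylor coefficients of index less than $m$. In case (J), $\ell_m(\xi)=-V_m$. In case (AW), the two choices of $\eta$ give $b_m\pm q^{-m/2}a_m$. Induction on $m$ proves the first claim.

By (1), $\tilde\Phi=P\Phi/[k-\kappa]$. Therefore
$$\tilde c_m(k)=\frac{[k-m-\kappa]}{[k-\kappa]}\,c_m(k)+(\text{a function regular at }k=\xi).$$
Multiply by $[m][2k-m]$ and let $k\to\xi$. ∎

We record three rules. They follow from (2), from $[u+\omega]=-[u]$ in case (AW), and from the fact that the exponents in $F_\xi(X)$ sum to $m$.

- **(R1)** Adding to $X$ a point $u\not\equiv\pm\xi\pmod\omega$ multiplies $F_\xi(X)$ by $\phi_\xi(u)$. The function $\phi_\xi$ is $\omega$-periodic and satisfies $\phi_\xi(-u)=1/\phi_\xi(u)$. Also $\phi_\xi(u)=\pm[u+\xi]/[u-\xi]$, with a sign depending only on $\eta$.
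- **(R2)** $F_\xi(X^*)=(-1)^mF_\xi(X)$ if $\eta=0$, and $F_\xi(X^*)=F_\xi(X)$ if $\eta\ne0$.
- **(R3)** In case (AW), $F_\xi(X+\omega)=(-1)^mF_\xi(X)$.

Conjugation and translation by $\omega$ preserve admissibility.

**Proposition 3.** *There are constants $C_\xi\ne0$ such that every regular chain has admissible diagrams and satisfies*
$$s_\xi(L_S)=C_\xi F_\xi(\mathbf X(S)).$$

*Proof.* Start with the empty chain. The quotient $s_\xi(L_\alpha)/\prod_iF_\xi(X^0(A_i))$ is rational in the $A_i$ in case (J), and in the $q^{A_i/4}$ in case (AW). By Lemmas 1 and 2 and (R1), it is invariant under each shift $A_i\mapsto A_i+1$. Hence it is a constant $C_\xi$.

To see that $C_\xi\neq0$, note that replacing $w$ by $\lambda w$ in the coefficients of $L$ multiplies $s_\xi$ by $\lambda^m$. Take $\lambda=\alpha_1^{-2}\to0$ in case (J), and $\lambda=q^{-\alpha_1}\to0$ in case (AW). The rescaled $L_\alpha$ tends coefficientwise to
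$$\partial_x^2-w,\qquad\text{respectively}\qquad T+(1-q^{1/2}w)T^{-1}.$$
For these operators $\ell_1$ never vanishes and all other $\ell_j$ are zero. So (6) gives $s_\xi\ne0$, and therefore $C_\xi\ne0$.

Now fix the labels $(\epsilon_t,n_t)$ and vary $\alpha$. For generic $\alpha$, Lemma 2 and (R1) give the formula. Near any $\alpha$ at which the chain is regular, the coefficients of $L_S$ are holomorphic in $\alpha$, and so is $s_\xi(L_S)$.

The factors $F_\xi(X_i)$ are meromorphic functions of the separate variables $A_i$, and none vanishes identically. Since their product is holomorphic, none has a pole at this point. Thus the diagrams are admissible, and the formula holds there by continuity. ∎

Lemma 2 and Proposition 3 prove (a) ⇔ (b).

## 5. The fibres of the invariant: (b) ⇔ (c)

By (2), $F_\xi(X_i)F_\xi(X_j)$ depends only on $X_i\uplus X_j$. Together with (R2) and (R3), this proves (c) ⇒ (b).

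Conversely, let $\mathbf X,\mathbf X'$ be admissible tuples with the same invariants $F_\xi$. The *class* of a point or diagram is its image in $\mathbb C/\Lambda$. The $d$ elements of $\frac12\Lambda/\Lambda$ are the *special* classes. The class of $\xi\in\mathcal R$ is special, and it records $\eta$ and the parity of $m$. A special class is *occupied* if some $X_i$ has that class, and *free* otherwise.

### Step 1. Matching the classes

For large $m$, $F_\xi(\mathbf X)=0$ iff the class of $\xi$ is occupied. So both tuples occupy the same special classes. Let $\gamma_i,\gamma_i'$ be the classes of $X_i,X_i'$. We claim that $\gamma_i'=\pm\gamma_i$ after a permutation.

This is clear if all $d$ special classes are occupied. Otherwise, let $\xi\in\mathcal R$ run through a free class. If $X_i$ lies on the coset of $X^0(A_i)$, then (2) and (R1) give
$$\frac{F_{\xi+1}(\mathbf X)}{F_\xi(\mathbf X)}=\frac{Q(\xi+1)}{Q(\xi)}\prod_{i=1}^d[A_i+\tfrac12+\xi][A_i-\tfrac12-\xi],$$
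where $Q$ is a finite product of factors $([u+\xi]/[u-\xi])^{\pm1}$.

The right side is rational in $\xi$, or in $q^\xi$, so these infinitely many values determine it. Push its divisor from $\mathbb C/\omega\mathbb Z$ to $\mathbb C/\Lambda$. The contribution of $Q$ cancels, leaving $\sum_i\big((\gamma_i)+(-\gamma_i)\big)$. This proves the claim.

### Step 2. Matching the signs

Choose $Y_i$ on the same coset of $\mathbb Z$ as $X_i$, by translating $X_i'$ or $(X_i')^*$ by a multiple of $\omega$. Let $N_*$ be the number of conjugations used. Let $N_\omega\omega$ be the sum of the translations, with $N_\omega=0$ in case (J). By (R2) and (R3),
$$F_\xi(\mathbf Y)=\sigma_\xi F_\xi(\mathbf X),\qquad 
\sigma_\xi=\begin{cases}(-1)^{m(N_*+N_\omega)},&\eta=0,\\(-1)^{mN_\omega},&\eta\neq0.\end{cases}$$
The function $D=\sum_i(\bar\chi_{Y_i}-\bar\chi_{X_i})$ on $\mathbb C/\omega\mathbb Z$ has finite support. We claim that
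$$D(u)=D(-u)\quad\text{for all }u.\tag{7}$$

If there is a free class, then on it $\prod_u\phi_\xi(u)^{D(u)}=\sigma_\xi$ is constant. So the rational function $\prod_u([u+\xi]/[u-\xi])^{D(u)}$ is constant. Its order at $\xi=u$ is $D(-u)-D(u)$, which gives (7).

If there is no free class, every special class carries exactly one diagram of each tuple. For that diagram, $\bar\chi(-\xi)-\bar\chi(\xi)$ equals $1$ when $F_\xi=0$ and equals $0$ otherwise. This again gives (7).

Put $\zeta_\gamma=\sigma_\xi(-1)^{D(\eta)}$, which depends only on the class $\gamma$ of $\xi$. For $\eta'\in\{0,\omega/2\}$, we have $\phi_\xi(\eta')=-1$ if $\eta'=\eta$, and $\phi_\xi(\eta')=1$ otherwise. So (7) and (R1) show that $\zeta_\gamma=1$ for every free class $\gamma$.

Suppose that $\gamma$, the class of $\frac{m'}2+\eta'$, is occupied by $Y_i$. Replace $Y_i$ by the translate of $Y_i^*$, by a multiple of $\omega$, that lies on the same coset. This has three effects:

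- the parity of $N_*$ changes;
- the parity of $N_\omega$ changes iff $\eta'\ne0$;
- the parity of $D(\eta)$ changes iff $\eta=\eta'$ and $m'$ is even.

So $\sigma_\xi(-1)^{D(\eta)}$ is unchanged for $\eta\ne\eta'$, and it is multiplied by $(-1)^{m+m'+1}$ for $\eta=\eta'$. That is, $\zeta_\gamma$ changes sign and no other $\zeta$ does.

We may therefore choose $\mathbf Y$ with all $\zeta_\gamma=1$. Even $m$ then shows that each $D(\eta)$ is even. Odd $m$ shows that $N_*$ and $N_\omega$ are even. Hence $\mathbf Y$ is obtained from $\mathbf X'$ by moves, and $F_\xi(\mathbf Y)=F_\xi(\mathbf X)$ for all $\xi$.

### Step 3. Matching the points

The tuples $\mathbf X$ and $\mathbf Y$ differ at finitely many pairs $\{u,-u\}\subset\mathbb C/\omega\mathbb Z$. Fix one such pair. We use two operations on $\mathbf Y$.

- A *swap* exchanges the occupation numbers at $\pm u$ of two diagrams of the same class.
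- A *twisted swap* does the same for $Y_i$ and $Y_j^*$, when these have the same class.

Both preserve admissibility and affect no other pair. Both are reshuffles once the two cosets are aligned. In case (AW) the alignment is done, and afterwards undone, by period moves involving a third diagram. There are three cases.

*(i) The class of $u$ is not special.* Give each diagram in the class of $u$ the bit $\bar\chi(u)$, and each diagram in the class of $-u$ the bit $1-\bar\chi(-u)$. By (7), the bit sums for $\mathbf X$ and $\mathbf Y$ agree. Our operations transpose any two bits, so the tuples can be matched at $\pm u$.

*(ii) $u=\eta\in\{0,\omega/2\}$.* Give each diagram in this class the bit $\bar\chi(\eta)$. A swap transposes two bits, and a twisted swap transposes and complements them. Since $D(\eta)$ is even, the tuples can be matched at $\eta$.

*(iii) $u=\pm\xi$ with $\xi\in\mathcal R$.* Give each diagram in this class the state
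$$\bar\chi(\xi)+\bar\chi(-\xi)-1\in\{-1,0,1\}.$$
By admissibility, the state determines both occupation numbers. Our operations generate all permutations and all even sign changes of the states. By (7), both tuples have equally many zero states. If there is a zero state, they can be matched. If there is none, then $F_\xi\ne0$, and they can be matched up to the sign of one state.

After all pairs have been treated, each remaining discrepancy is at some $\xi$ with $F_\xi\ne0$. It consists of adding or removing both points $\pm\xi$ in one diagram. By (R1), this does not affect $F_{\xi'}$ for $\xi'\ne\xi$. By (2), it multiplies $F_\xi$ by $[m]/[-m]=-1$. The invariants agree, so no discrepancy remains. This proves Theorem A. ∎

## 6. Proof of Theorem B

**Part 1.** Suppose that $P_n^{(\epsilon\alpha)}\neq0$ has actual degree $n'<n$. Its seed has exponent $k'=k-(n-n')$, and the eigenvalue equation forces $k'^2=k^2$. So $k'=-k=-(n-n')/2<0$. The seed $(\epsilon,n')$ then has exact degree. By uniqueness in (6) at $k'$, it is proportional to the given seed.

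Next, suppose that two seeds $f,g$ have the same $k$. They are independent, so they span $\ker(L_\alpha-k^2)$. For the remaining seeds $f_t$ this gives
$$\operatorname{Wr}(f,g,f_1,f_2,\dots)=\operatorname{Wr}(f,g)\prod_t(k_t^2-k^2)\cdot\operatorname{Wr}(f_1,f_2,\dots).$$
The prefactor is constant, and it is nonzero because the left side is. So the pair can be deleted.

**Part 2.** Crum's formula gives $V_S=V_{(0,0)}-2(\log\Theta_S)''$. So $\Theta_S=\Theta_{S'}$ implies (a). Conversely, (a) makes $(\log(\Theta_S/\Theta_{S'}))'$ constant. This function is $\sinh x$ times a rational function of $\cosh x$, so it is odd and hence zero. Both $\Theta$'s have leading coefficient $1$ in $w$, so they are equal.

**Part 3.** By Part 2, condition (a) implies $\tau_S=\tau_{S'}$. For the converse we use the Duistermaat–Grünbaum criterion [DG, Proposition 3.3]:

> If $V$ has a double pole at $x_0$, and for every eigenvalue all eigenfunctions of $\partial_x^2-V$ are meromorphic at $x_0$, then the leading coefficient is $\nu(\nu+1)$ for an integer $\nu\ge1$, and the Laurent coefficients of orders $1,3,\dots,2\nu-1$ vanish.

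It suffices to check the hypothesis for infinitely many eigenvalues, because the logarithmic obstruction is polynomial in the eigenvalue.

Let $z_0=\cosh x_0$ be a zero of $\tau_S$. The criterion applies to $V_S$ at $x_0$: away from the seed eigenvalues, the eigenfunctions of $L_S$ are the meromorphic quotients $\operatorname{Wr}(f_1,\dots,f_r,\psi)/\operatorname{Wr}(f_1,\dots,f_r)$, where $\psi$ is an eigenfunction of $L_\alpha$. The zero has multiplicity $\nu(\nu+1)/2$.

Suppose that $\tau_S=\tau_{S'}$ but $V_S\ne V_{S'}$. Then
$$U=V_S-V_{S'}=\frac{B_1}{z-1}+\frac{B_2}{z+1},\qquad (B_1,B_2)\neq(0,0).$$
Applying the criterion to both potentials gives $U'(x_0)=0$, that is,
$$B_1(z_0+1)^2+B_2(z_0-1)^2=0.\tag{8}$$
If all zeros of $\tau_S$ are simple, this forces $\deg\tau_S\le2$.

If some $z_0$ is multiple, then $\nu\ge2$, so also $U'''(x_0)=0$. By (8), $B_1\ne0$, and differentiation gives
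$$U'''(x_0)=-\frac{12B_1z_0}{(z_0-1)^2\sinh x_0}.$$
So $z_0=0$ and $B_2=-B_1$. Then (8) has no other root, and $\tau_S$ is a monomial. ∎

**The exceptions are necessary.** The chain $(e_1,1)$ gives $\tau\propto z-c$, and the chain $(e_1,1),(e_2,1)$ gives $\tau\propto z^2-cz+1$. These polynomials depend on one parameter, whereas by the Corollary the operators depend on two. For $\alpha_1=\alpha_2$, the chain $(e_1,1),(e_1,3),\dots,(e_1,2\nu-1)$ gives $\tau\propto z^{\nu(\nu+1)/2}$, independently of $\alpha_1$.

## 7. Proof of Theorem C

The number of brackets in $Z$ is
$$\sum_{j,\pm}\binom{r_j^\pm}2=\sum_{t<t'}\big(2+\tfrac12\epsilon_t\cdot\epsilon_{t'}\big),\tag{9}$$
which is even. So the numerator and denominator of (3) are Laurent polynomials in $w$.

**Divisibility.** By continuity we may take $\alpha$ generic. Then the different brackets $[y_s\pm\alpha_j]$ have no zeros in common with each other or with the $[x_l+x_{l'}]$.

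The bracket $[y_s\pm\alpha_j]$ divides all entries of a block of $M$ with $r_j^\pm$ rows and $r-s$ columns. Every term of $\det M$ contains at least $r_j^\pm-s$ entries of this block. So $Z$ divides $\det M$.

Suppose that $[x_l+x_{l'}]=0$ with $l<l'$. Then $p_n(x_l)=p_n(x_{l'})$. Also $\prod_{l\le s<l'}G_{\epsilon\alpha}(y_s)$ is independent of $\epsilon$: pair $s$ with $l+l'-1-s$ and use (4). So columns $l$ and $l'$ are dependent. The pairs $(l,l')$ that vanish at a given point have the same sum, so they are disjoint. The corank of $M$, and hence the order of vanishing of $\det M$, is at least their number. Thus $\tau_S$ is a Laurent polynomial in $w$.

**Evenness.** By (4),
$$M_{t,r+1-l}(-x)=M_{tl}(x)\,\frac{\prod_{s=1}^{r-1}G_{\epsilon_t\alpha}(-y_s)}{\prod_{s=1}^{l-1}H(y_s)}.$$
So $x\mapsto-x$ multiplies $\det M$ by
$$(-1)^{\binom r2}\prod_{j,\pm}\prod_{s=1}^{r-1}[y_s\pm\alpha_j]^{s-r_j^\pm}.$$
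Since $Z(-x)=\prod[y_s\pm\alpha_j]^{(s-r_j^\pm)_+}$, the denominator of (3) acquires the same factor. Hence $\tau_S$ is a polynomial in $z$.

**Leading term.** As $w\to0$,
$$M_{tl}\sim q^{n_tx_1}q^{(l-1)(k_t-1/2)}\prod_{s<l}q^{2y_s}.$$
The Vandermonde formula shows that the leading term of $\tau_S$ is $q$ raised to the power
$$x\sum_tn_t+\frac{r-1}4\sum_t\epsilon_t\cdot\alpha+2\sum_s(r-s)y_s-\binom r2x-\frac12\sum_{j,\pm,s}(r_j^\pm-s)_+(y_s\pm\alpha_j).$$
The terms in $\alpha$ cancel because $\binom{r_j^+}2-\binom{r_j^-}2=\frac{r-1}2(r_j^+-r_j^-)$. The constant terms cancel because
$$r-s-(r_j^+-s)_+-(r_j^--s)_+=\min(s,r-s,r_j^+,r_j^-)$$
is invariant under $s\mapsto r-s$, while $s-\frac r2$ changes sign. By (9), what remains is $Nx$. So $\tau_S=w^{-N}+\cdots$, as claimed.

**Relation to the operator.** We show that
$$a_S(x+\tfrac12)=a_{\hat\alpha}(x+\tfrac12)\,\delta\tau_S.\tag{10}$$
The composite intertwiner is a constant times $T^{-r/2}$ times the monic difference operator of order $r$ that annihilates the seeds. By Cramer's rule, the lowest coefficient of the latter is $(-1)^rW(x+1)/W(x)$, where $W(x)=\det f_t(x+l-1)$. Comparing lowest terms in the intertwining relation gives $a_S(x+\frac r2)=a_\alpha(x)\,\delta W$. Equivalently,
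$$a_S(x+\tfrac12)=a_\alpha(y_0+\tfrac12)\;\delta\big(\det f_t(x_l)\big).$$

Since $Tg_\alpha=\rho g_\alpha$, the determinant $\det f_t(x_l)$ equals $\Delta_S\,\tau_S\,Z\prod_tg_{\epsilon_t\alpha}(x_1)$ times a function depending only on $x$, $r$ and $q$.

Fix $j$ and a sign, and write $u_s=[y_s\pm\alpha_j]$ and $n=r_j^\pm$. The factors of this form are:

- $u_0$, from $a_\alpha(y_0+\frac12)$;
- $(u_1/u_0)^n$, from the functions $g_{\epsilon_t\alpha}$;
- $u_0^{n-1}u_1^{-n}u_n$, from $\delta Z$.

Their product is $u_n=[x\pm\hat\alpha_j]$. By (5), formula (10) therefore holds up to a factor depending only on $x$, $r$ and $q$.

To find that factor, take the chain $(e_1,0),\dots,(e_1,r-1)$ at generic $\alpha$. It has $N=0$, so $\tau_S=1$. It has the same diagrams as the empty chain at $\hat\alpha$, so $L_S=L_{\hat\alpha}$ by Theorem A. The factor is thus $1$, which proves (10).

**Conclusion.** If $L_S=L_{S'}$, then (5) and (10) give the stated equation for $\delta R$.

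For uniqueness, let $R_0$ be a quotient of monic polynomials in $2z$ with $\delta R_0=1$. If $R_0=w^n(1+cw^j+\cdots)$ with $j\ge1$, then $\delta R_0=1+c[j]^2w^j+\cdots$, so $c=0$. Hence $R_0=w^n$, and evenness gives $n=0$.

Finally, $\frac12e_i\cdot\hat\alpha$ is the unique number $A$ for which $X_i$ is obtained from $X^0(A)$ by equally many additions and removals. So equal diagrams give $\hat\alpha=\hat\alpha'$, and hence $\tau_S=\tau_{S'}$. ∎
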